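\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}

\begin{document}
\title{\bf Geodesically Complete Cylindrical Kaluza-Klein Wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct nonsingular cylindrical wormholes in five dimensional vacuum
Kaluza-Klein theory. As in the boosted wormhole of Hashemi and Riazi, which ends
on a curvature singularity, the extra dimension is timelike. We first give a four
parameter family of stationary wormholes with a radial electric field and an axial
magnetic field, which are geodesically complete and globally hyperbolic. We prove
that these are the only complete stationary wormholes with spacelike cylinders of
symmetry, and that none exists for a spacelike extra dimension. We then give up
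stationarity and obtain an exact, smooth, complete and globally hyperbolic wormhole
which is radially asymptotically flat on both sides, with no thin shells, no
angular deficit and finite magnetic flux per unit length.
\end{abstract}

\section{Introduction}
A wormhole joins two large regions of space through a narrow throat. The idea goes
back to Einstein and Rosen \cite{ER}, and the traversable spherical examples of
Ellis, Bronnikov, Morris and Thorne \cite{EB,MT} all violate the null energy
condition. Cylindrical throats are easier to produce, but it is hard to control
the geometry far away from them. Bronnikov and Lemos \cite{BL} found static
examples, proved that two flat ends require negative energy density in the static
case, and posed the problem of finding solutions with regular asymptotics. In
later work, flat ends were obtained by cutting a singular rotating solution and
attaching pieces of Minkowski space along thin shells \cite{BK}; see \cite{BSW}
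for a review.

In Kaluza-Klein theory the fields which support a throat come from the geometry
itself. Chodos and Detweiler \cite{CD} found spherical wormholes of this kind.
Cl\'ement \cite{C84} obtained regular solutions with wormhole topology from a
repulsive $O(p)$ field. One of them has a two dimensional base, but there the field
winds around the throat, so that the metric components depend on the angle.
Aminova and Chumarov \cite{AC} found static dyonic cylindrical wormholes in six
dimensions, which are not asymptotically flat. Azreg-A\"{\i}nou and Cl\'ement
\cite{AAC} classified the local stationary cylindrical solutions in five dimensions
for a spacelike extra dimension. Their list contains complete metrics of the Petrov
kind, which have closed timelike curves \cite{GG,ST}. Finally, Hashemi and Riazi
presented a magnetized cylindrical solution \cite{HR1}, and showed that after a boost
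along the extra dimension it has a throat with a radial electric field and an axial
magnetic field \cite{HR2}. That throat was exhibited for sample parameters, and it
is only a local minimum of the circumference.

In this paper we obtain wormholes in the global sense, within the theory used in
\cite{HR2}. We find all the regular stationary ones, and every one of them turns
out to carry a radial electric and an axial magnetic field. None of them can have
two flat ends. We therefore construct a time dependent solution which does. We know
of no earlier vacuum Kaluza-Klein solution whose four dimensional reduction is a
smooth, complete cylindrical wormhole with two flat ends.

Section \ref{rev} recalls the boosted solution and fixes our definitions. The
stationary family is presented in section \ref{sta}, and its uniqueness is proved in
section \ref{uni}. Section \ref{flat} contains the asymptotically flat wormhole. The
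fluxes are computed in section \ref{flux}, and section \ref{con} summarizes the
results and their limitations.

\section{The Boosted Wormhole: a brief review}\label{rev}
As in \cite{HR2}, we write a Ricci flat metric $\hat g$ which does not depend on the
extra coordinate $w$ as
\begin{equation}\label{kk}
\dd s^2_{(5)}=g_{\mu\nu}\dd x^\mu\dd x^\nu+\psi\,(\dd w+\kappa A_\mu\dd x^\mu)^2 ,
\end{equation}
and take $g$ as the spacetime metric. Since $g^{\mu\nu}=\hat g^{\mu\nu}$, the
geodesics of $g$ are the projections of the geodesics of $\hat g$ with momentum
$p_w=0$. The metrics considered below have the block form
$h_{ij}(x)\dd x^i\dd x^j+M_{ab}(x)\dd y^a\dd y^b$. With $\Delta=\sqrt{|\det M|}$, and
$\nabla$ the connection of $h$, their Ricci tensor is $R_{ia}=0$ and
\begin{align}
R^a{}_b&=-\frac1{2\Delta}\nabla^i\big(\Delta\,M^{-1}\partial_iM\big)^a{}_b,\label{ric1}\\
R_{ij}&=R_{ij}[h]-\nabla_i\nabla_j\ln\Delta
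-\tfrac14\tr\big(M^{-1}\partial_iM\,M^{-1}\partial_jM\big).\label{ric2}
\end{align}

The solution of \cite{HR1} is
\begin{equation}\label{hr}
\dd s^2_{(5)}=-\frac{c\,\dd t^2}{(ar)^{2/3}}+\dd r^2+\dd z^2
-r^{4/3}|c+d\ln r|\,\dd w^2+2(ar)^{4/3}\dd w\,\dd\theta ,
\end{equation}
where $\theta$ has period $2\pi$ and $a,c>0$. It has two timelike directions, and
$\psi<0$ after the boost. Thus the extra dimension in \cite{HR2} is timelike, and the
Maxwell field has the phantom sign. For a boost parameter $\alpha\neq0$, the proper
circumference $C=2\pi\sqrt{g_{\theta\theta}}$ is
\begin{equation}
C(r)=\frac{2\pi(ar)^{5/3}\cosh\alpha}
{\sqrt{a^{2/3}r^2|c+d\ln r|\cosh^2\alpha+c\sinh^2\alpha}} ,
\end{equation}
which tends to zero as $r\to0$. On each side of the zero of $c+d\ln r$ we have
$M^{-1}M'=2Z/r$, where the constant matrix $Z$ has eigenvalues
$-\frac13,\frac23,\frac23,0$. Hence, for every $\alpha$,
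\begin{equation}
R_{ABCD}R^{ABCD}=\frac{4\tr(Z^2-Z)^2+2(\tr Z^2)^2-2\tr Z^4}{r^4}=\frac{64}{27r^4}.
\end{equation}
The inner side of the throat therefore closes on a curvature singularity at a finite
distance.

To exclude such behavior, we call a cylindrically symmetric solution \emph{regular} if
\begin{enumerate}
\item[(i)] $\psi$ has no zeros and $g$ is Lorentzian,
\item[(ii)] the cylinders spanned by $\partial_\theta$ and $\partial_z$ are everywhere
two dimensional and spacelike,
\item[(iii)] $g$ is geodesically complete.
\end{enumerate}
We call it a \emph{wormhole} if $C\to\infty$ at both ends of the radial range.

\section{The Complete Stationary Wormhole}\label{sta}
Let $b>0$, $\ell$, $q\neq0$ and $s$ be constants with $|s|\le|q|$, and put
\begin{equation}
k=b\,\dd\theta-\dd t,\qquad \omega^2=\tfrac12(q^2-s^2).
\end{equation}
For $-\infty<r<\infty$, consider
\begin{equation}\label{fam}
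\dd s^2_{(5)}=-\dd t^2+\dd r^2+b^2\dd\theta^2+\omega^2r^2k^2
+(\dd z+\ell\,\dd\theta+sr\,k)^2-(\dd w+qr\,k)^2 .
\end{equation}
To check the field equations we use $x=b\theta$ and $y=z+\ell\theta$. Let
$\eta=-\dd t^2+\dd x^2+\dd y^2-\dd w^2$, with scalar product $\langle\,,\rangle$, and
let $f=\frac12(s\,\dd y-q\,\dd w)$. Then $\langle k,k\rangle=\langle k,f\rangle=0$ and
$\langle f,f\rangle=-\omega^2/2$. The operator
\begin{equation}\label{K}
K=k\,\langle f,\cdot\rangle+f\,\langle k,\cdot\rangle
\end{equation}
satisfies $K^2=\langle f,f\rangle\,k\langle k,\cdot\rangle$ and $K^3=0$. Expanding the
squares in (\ref{fam}) gives $\dd r^2+M$, with
\begin{equation}\label{poly}
M=\eta+4r\,kf+2\langle f,f\rangle r^2k^2=\eta\,e^{2rK}.
\end{equation}
So $\Delta=1$ and $M^{-1}M'=2K$ is constant, with $\tr K^2=0$. Both (\ref{ric1}) and
(\ref{ric2}) vanish.

The reduction gives $\psi=-1$ and $\kappa A=qr\,k$, and $g$ is (\ref{fam}) without its
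last term. The circumference is
\begin{equation}
C(r)=2\pi\sqrt{b^2(1+\omega^2r^2)+(\ell+sbr)^2}.
\end{equation}
Because $\omega^2+s^2>0$, it has exactly one minimum and grows linearly at both
ends. For $s=\ell=0$ and $\omega=1/b$, the slices $t={\rm const}$ have the metric
$\dd r^2+(r^2+b^2)\dd\theta^2+\dd z^2$, which is a catenoid times a line.

Along a geodesic the momenta $p_a$ are constant, and
\begin{equation}
\ddot r=-\tfrac12\,\partial_r(M^{-1})^{ab}p_ap_b,\qquad \dot y^a=(M^{-1})^{ab}p_b .
\end{equation}
The matrix $M^{-1}=e^{-2rK}\eta^{-1}$ is quadratic in $r$, so the equation for $r$ is
linear with constant coefficients. Every geodesic of $\hat g$, and hence of $g$, is
therefore complete.

Next, $g^{tt}=-(1+\omega^2r^2)<0$, so the slices $t={\rm const}$ are spacelike, and
$|\dd r/\dd t|\le1$ on causal curves. During a bounded interval of $t$, the coordinate
$r$ stays bounded, and then so do $\dd\theta/\dd t$ and $\dd z/\dd t$. Thus $t$ takes
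all real values on every inextendible causal curve, and the slices are Cauchy
surfaces. Light rays with $p_\theta=p_z=0$ obey $\dot r^2=p_t^2(1+\omega^2r^2)$ and
cross from one end to the other.

\emph{Consequently, every metric (\ref{fam}) reduces to a regular, globally hyperbolic,
traversable wormhole, and is also complete in five dimensions.} Locally, (\ref{fam})
is a two-time relative of the type N metric listed in \cite{AAC}, and $g$ is a plane
wave. The throat is a global feature, produced by the periodicity of $\theta$.

\section{Uniqueness of the Stationary Wormhole}\label{uni}
\paragraph{Spacelike extra dimensions.}
This case is settled by the standard focusing argument \cite{HE}, which needs neither
stationarity nor the block form. Take a Lorentzian vacuum metric in $D$ dimensions
with $D-2$ independent commuting Killing fields
$\partial_\theta,\partial_z,\partial_{w^i}$, whose orbits are spacelike. Let $M$ be
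their matrix of scalar products. A null geodesic orthogonal to the orbits has no
momentum along the extra dimensions, so it is complete if $g$ is. Along it,
$L=(\det M)^{1/(2D-4)}$ obeys the Raychaudhuri equation
\begin{equation}
\ddot L=-\frac{\Sigma_{ab}\Sigma^{ab}}{D-2}\,L\le0,
\end{equation}
where $\Sigma$ is the shear. A positive concave function on the whole line is
constant. So the expansion and the shear vanish, and $\dot M=0$. This holds along both
null normals at every point, which makes $M$ and $C$ constant. \emph{There is no regular
cylindrical wormhole if the extra dimensions are spacelike.}

\paragraph{The radial equations.}
We now take $\psi<0$ and the general stationary cylindrical metric
$\dd r^2+M_{ab}(r)\dd y^a\dd y^b$, with $y^a=(t,\theta,z,w)$. The matrix $M$ has signature
$(2,2)$. The integration of this system follows \cite{AAC}. The trace of (\ref{ric1})
gives
\begin{equation}\label{lin}
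\Delta''=0 .
\end{equation}
The lines $y^a={\rm const}$ are geodesics of $g$, so for a regular solution $r$ covers
the whole real line, and the positive function $\Delta$ is constant. Equations
(\ref{ric1}) and (\ref{ric2}) then give
\begin{equation}
M=\eta\,e^{2rK},\qquad \tr K=\tr K^2=0,
\end{equation}
where $\eta=M(0)$ and $K$ is self-adjoint for $\eta=\langle\,,\rangle$. We use $\eta$ to
identify vectors with one-forms.

Let $\xi$ and $\zeta$ be the unit vectors along $\partial_w$ and $\dd t$. They are
orthogonal, because $\dd t(\partial_w)=0$. Conditions (i) and (ii) say that $\psi$ and
$g^{tt}$ are negative, that is,
\begin{equation}\label{mn}
m(r)=-\langle\xi,e^{2rK}\xi\rangle>0,\qquad n(r)=-\langle\zeta,e^{-2rK}\zeta\rangle>0
\end{equation}
for all $r$. In particular $\xi$ and $\zeta$ are timelike, and their orthogonal
complement is positive definite. Hence
\begin{equation}\label{star}
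\text{no nonzero null vector is orthogonal to both $\xi$ and $\zeta$.}
\end{equation}

\paragraph{The function $n$ cannot grow exponentially.}
There are spacelike geodesics of $g$, with $p_\theta=p_z=0$, on which $\dot r^2=1+n$.
So $\int\dd r/\sqrt{1+n}$ must diverge at both ends. The function $n$ is a sum of
polynomials times exponentials $e^{\lambda r}$, and it solves a linear fourth order
equation with constant coefficients.

Suppose that one of the exponents present has ${\rm Re}\,\lambda=\gamma>0$; for
$\gamma<0$, reverse $r$. Some operator of order at most three, with constant
coefficients, maps $n$ to $e^{\lambda r}$. Hence $J=(n,n',n'',n''')$ satisfies
$|J|\ge c_1e^{\gamma r}$ with $c_1>0$. Since $|J'|\le{\rm const}\,|J|$, there is a fixed
length $r_1$ such that, throughout each interval $[r_0,r_0+r_1]$, one component of $J$
has modulus at least $c_2e^{\gamma r_0}$, with $c_2>0$.

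We use the following sublevel estimate \cite{CCW}: if $|n^{(j)}|\ge N$ on an interval
and $j\ge1$, then the part of the interval where $|n|\le N_0$ has measure at most
$C_j(N_0/N)^{1/j}$. It shows that $n\le e^{\gamma r_0/2}$ only on a set of measure
$O(e^{-\gamma r_0/6})$. If the large component is $n$ itself, this set is empty for
large $r_0$. Each interval thus contributes $O(e^{-\gamma r_0/6})$ to the integral,
which converges. This contradiction shows that all exponents in $n$ have zero real part.

\paragraph{The matrix $K$ is nilpotent.}
Otherwise, $\tr K^2=0$ forces a pair of eigenvalues $\mu\pm i\nu$ with $\nu\neq0$. By the
two trace conditions, the others are $-\mu\pm\sqrt{\nu^2-2\mu^2}$. If $\mu=0$, they are
$\pm\nu$, and $n$ is a multiple of $\cos(2\nu r+\delta)$, which is not positive. If
$\mu\ne0$, the only possible eigenvalue with zero real part is $0$. The spectrum must
then be $\{0,-2\mu,\mu\pm i\nu\}$.

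These eigenvalues are simple, so the eigenvectors are mutually orthogonal and non-null,
and each nonzero component of $\zeta$ contributes a term to $n$. Thus $\zeta$ is the
eigenvector of $0$. The real plane of the complex pair cannot be definite, so it has
signature $(1,1)$, and the eigenvector of $-2\mu$ is spacelike. As $\xi$ is orthogonal
to $\zeta$, we get
\begin{equation}
m=a_1e^{2\mu r}\cos(2\nu r+\delta)-a_2^2\,e^{-4\mu r}
\end{equation}
with real constants $a_1,a_2,\delta$. This contradicts (\ref{mn}).

\paragraph{The form of $K$.}
Now $m$ and $n$ are positive polynomials of degree at most three, so they have no cubic
terms. If $K^3\ne0$, then $K^3=\pm k\langle k,\cdot\rangle$ for a null vector $k$. The
vanishing of the cubic terms makes $k$ orthogonal to $\xi$ and $\zeta$, against
(\ref{star}). So $K^3=0$. If $K=0$, then $C$ is constant. In the two remaining cases we
show that $K$ has the form (\ref{K}), with $\langle k,k\rangle=\langle k,f\rangle=0$.

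If $K^2\neq0$, then $K$ has rank two. Choose $Y$ with $\langle Y,K^2Y\rangle\ne0$. The
image of $K$ is spanned by $k=K^2Y$ and $f_0=KY$, with
$\langle k,k\rangle=\langle k,f_0\rangle=0$ and $\langle f_0,f_0\rangle\neq0$. As a
symmetric tensor, $K$ is a combination of $k^2$, $kf_0$ and $f_0^2$. The last term is
absent because $\tr K=0$, and this gives (\ref{K}).

If $K^2=0\neq K$, the image of $K$ is totally null, and $m$, $n$ are linear, hence
constant. So $\langle\xi,K\xi\rangle=\langle\zeta,K\zeta\rangle=0$. If the form
$\langle\cdot,K\cdot\rangle$ were semidefinite, $\xi$ and $\zeta$ would be orthogonal to
the image, against (\ref{star}). It is therefore indefinite of rank two. This gives
(\ref{K}) with $f$ null as well.

\paragraph{The two families.}
Writing $k_\xi=\langle k,\xi\rangle$ and so on, we obtain
\begin{equation}
m=1-4k_\xi f_\xi\,r-2\langle f,f\rangle k_\xi^2r^2,\qquad
n=1+4k_\zeta f_\zeta\,r-2\langle f,f\rangle k_\zeta^2r^2 .
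\end{equation}
By (\ref{star}), $k_\xi$ and $k_\zeta$ are not both zero, so $\langle f,f\rangle\le0$.
Suppose that $\langle f,f\rangle<0$ and that neither of them is zero. Both discriminants
must be negative, which means $2f_\xi^2<-\langle f,f\rangle$ and
$2f_\zeta^2<-\langle f,f\rangle$. This is impossible, since
$-\langle f,f\rangle\le f_\xi^2+f_\zeta^2$ for every vector $f$. Thus one of $k_\xi$,
$k_\zeta$ vanishes. If instead $\langle f,f\rangle=0$, then $k_\xi f_\xi=0$, and by
exchanging $k$ and $f$ we may take $k_\xi=0$. At most one of $m$, $n$ is nonconstant. The
origin of $r$ has been arbitrary so far, and we now place it at the minimum of that
function. Both linear terms then vanish.

Choose $\eta$-orthonormal linear coordinates $(t,x,y,w)$ adapted to $\zeta$ and $\xi$. If
$k_\xi=0$, then $f_\zeta=0$. After a rotation and a rescaling, $k=\dd x-\dd t$ and
$f=\frac12(s\,\dd y-q\,\dd w)$ with $|s|\le|q|$. This is the metric (\ref{poly}). Modulo
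$\partial_w$, we have $\partial_\theta=b\,\partial_x+\ell\,\partial_y$ for some constants
$b$, $\ell$. If $bq=0$, then $C$ is constant. Otherwise we take $x/b$ and $y-\ell x/b$ as
the new $\theta$ and $z$, and arrive at (\ref{fam}).

If $k_\zeta=0$ and $\langle f,f\rangle<0$, we get the same $M$ with $t$ and $w$ exchanged,
and with $\omega>0$. Its reduction has
\begin{equation}
g_{xx}=\frac1{1+\omega^2r^2},\qquad g_{yy}=1+\frac{s^2r^2}{1+\omega^2r^2}.
\end{equation}
Here $C$ is bounded, so this second family contains no wormhole.

\emph{We conclude that the metrics (\ref{fam}) are the only regular stationary
cylindrical wormholes of five dimensional vacuum Kaluza-Klein theory}, up to linear
changes of the Killing coordinates, a shift of $r$ and a constant shift of $A$.
Moreover, two flat ends would require $\Delta$ to grow in both directions, and
(\ref{lin}) forbids this.

\section{The Asymptotically Flat Wormhole}\label{flat}
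For time dependent metrics, (\ref{lin}) is replaced by a wave equation, which has
positive solutions growing at both ends. We take $(u,v)\in\mathbb R^2$,
$W=1+u^2+v^2$, and
\begin{equation}\label{dyn}
\dd s^2_{(5)}=-16b^2\Omega\,\dd u\,\dd v+b^2W^2\dd\theta^2
+\cos\varphi\,(\dd z^2-\dd w^2)+2\sin\varphi\,\dd z\,\dd w ,
\end{equation}
where $\Omega>0$ and $\varphi$ depend on $u$ and $v$. The $(z,w)$ block $S$ satisfies
$S^{-1}=S$ and
$S^{-1}\dd S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\dd\varphi$. Also
$\Delta=bW$ and $W_{uv}=0$. Equations (\ref{ric1}) and (\ref{ric2}) reduce to
\begin{gather}
W\varphi_{uv}+v\varphi_u+u\varphi_v=0,\label{epd}\\
u\,(\ln\Omega)_u=1-\tfrac14W\varphi_u^2,\qquad
v\,(\ln\Omega)_v=1-\tfrac14W\varphi_v^2,\label{con1}\\
(\ln\Omega)_{uv}=\tfrac12\varphi_u\varphi_v.\label{con2}
\end{gather}
The angle $\varphi$ acts as a phantom scalar. We need a smooth solution with
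$W\varphi_u^2=4$ on $u=0$ and $W\varphi_v^2=4$ on $v=0$, so that $\Omega$ is regular. We
also need $|\varphi|<\pi/2$ everywhere, so that $\psi$ has no zeros.

\paragraph{The solution.}
Fix $0<\epsilon\le1/16$, and define
\begin{equation}
P=\sqrt{u^2+\epsilon},\quad Q=\sqrt{v^2+1-\epsilon},\quad R=\sqrt{1+v^2},\quad
\Lambda=\arsinh\frac{uQ}{\sqrt{\epsilon W}} .
\end{equation}
Our solution is
\begin{equation}\label{phi}
\varphi(u,v)=\chi(u,v)+\chi(v,u),\qquad \chi(u,v)=\frac{2\epsilon\,\Lambda}{PQ}.
\end{equation}
It comes from the Abel superposition used for colliding plane waves \cite{Sz,HaE}, but it
can be checked directly. From $W=P^2+Q^2=u^2+R^2$ and $\epsilon W+u^2Q^2=P^2R^2$ we find
\begin{equation}
\Lambda_u=\frac{QR}{PW},\qquad \Lambda_v=\frac{uvP}{QRW},\qquad
W\Lambda_{uv}=v\Lambda_u\Big(\frac{P^2}{Q^2}+\frac{u^2}{R^2}\Big).
\end{equation}
The function $1/(PQ)$ solves (\ref{epd}), because $W=P^2+Q^2$. Substituting
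$\Lambda/(PQ)$ therefore leaves
\begin{equation}
\frac1{PQ}\Big(W\Lambda_{uv}-\frac{vP^2}{Q^2}\Lambda_u-\frac{uQ^2}{P^2}\Lambda_v\Big)
=\frac1{PQ}\Big(\frac{u^2vQ}{PRW}-\frac{u^2vQ}{PRW}\Big)=0 .
\end{equation}
Since (\ref{epd}) is symmetric in $u$ and $v$, it is solved by $\varphi$. We also have
\begin{equation}\label{der}
\chi_u=2\epsilon\Big(\frac{R}{P^2W}-\frac{u\Lambda}{P^3Q}\Big),\qquad
\chi_v=2\epsilon\Big(\frac{uv}{Q^2RW}-\frac{v\Lambda}{PQ^3}\Big).
\end{equation}
Thus $\chi_u(0,v)=2/R$ and $\chi_v(u,0)=0$. This gives $W\varphi_u^2=4$ on $u=0$, and
likewise $W\varphi_v^2=4$ on $v=0$.

It follows that (\ref{con1}) prescribes smooth functions $(\ln\Omega)_u$ and
$(\ln\Omega)_v$ on the whole plane. Equation (\ref{epd}) implies
$(W\varphi_u^2)_v=-2u\varphi_u\varphi_v$ and $(W\varphi_v^2)_u=-2v\varphi_u\varphi_v$.
Hence both mixed derivatives equal $\frac12\varphi_u\varphi_v$. So a smooth $\Omega>0$
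exists, it is unique up to a constant factor, it is symmetric in $u$ and $v$, and it
satisfies (\ref{con2}).

\paragraph{Bounds.}
We use $|\Lambda|\le PQ/\sqrt{\epsilon W}$ in (\ref{phi}) and (\ref{der}), together with
$|u|\le P$, $|v|\le Q\le R$, $|u|,R\le\sqrt W$ and $P,Q\ge\sqrt\epsilon$. The result is
\begin{equation}
|\chi|\le\frac{2\sqrt\epsilon}{\sqrt W},\qquad
|\chi_u|\le\frac{4\sqrt\epsilon}{P\sqrt W},\qquad
|\chi_v|\le\frac{4\sqrt\epsilon}{Q\sqrt W}.
\end{equation}
As $\epsilon\le1/16$ and $Q^2\ge v^2+\epsilon$, these give
\begin{equation}\label{bd}
|\varphi|\le W^{-1/2}\le1,\qquad W\varphi_u^2\le\frac4{u^2+\epsilon},\qquad
W\varphi_v^2\le\frac4{v^2+\epsilon}.
\end{equation}
In particular $\cos\varphi>1/2$. Now write $\Omega=e^\Gamma\sqrt{(1+u^2)(1+v^2)}$, so that
\begin{equation}
\Gamma_u=\frac1u\Big(\frac1{1+u^2}-\frac{W\varphi_u^2}4\Big).
\end{equation}
For $|u|\ge1$, (\ref{bd}) gives $|\Gamma_u|\le|u|^{-3}$. For $|u|\le1$, we integrate
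$|\Gamma_{uv}|=\frac12|\varphi_u\varphi_v|\le2/[\epsilon(1+v^2)]$ from $v=0$, and find that
$\Gamma_u$ is bounded uniformly in $v$. The same holds with $u$ and $v$ exchanged, so
\begin{equation}\label{gam}
|\Gamma_u|\le\frac{\rm const}{(1+|u|)^3},\qquad |\Gamma_v|\le\frac{\rm const}{(1+|v|)^3}.
\end{equation}
Thus $\Gamma$ is bounded and has a limit as $u\to-\infty$, $v\to+\infty$. We fix the
constant factor in $\Omega$ by making this limit zero.

\paragraph{The throat and the two ends.}
With $u=T-X$ and $v=T+X$, the reduction of (\ref{dyn}) is
\begin{gather}
\dd s^2_{(4)}=16b^2\Omega\,(-\dd T^2+\dd X^2)+b^2W^2\dd\theta^2
+\frac{\dd z^2}{\cos\varphi},\label{dyn4}\\
\psi=-\cos\varphi,\qquad \kappa A=-\tan\varphi\,\dd z .
\end{gather}
The circumference is $C=2\pi b\,(1+2T^2+2X^2)$. On every slice $T={\rm const}$ it has a
single minimum, at the surface $X=0$ fixed by the isometry $X\to-X$.

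In the quadrant $u<0<v$, introduce $\rho=bW$ and $\tau=b(v^2-u^2)$. Then
$\dd\rho^2-\dd\tau^2=16b^2uv\,\dd u\,\dd v$, and
\begin{equation}
\dd s^2_{(4)}=\frac{\Omega}{|uv|}(-\dd\tau^2+\dd\rho^2)+\rho^2\dd\theta^2
+\frac{\dd z^2}{\cos\varphi}.
\end{equation}
Let $\rho\to\infty$ with $|\tau|/\rho$ bounded by a constant less than one. This includes
$X\to+\infty$ at fixed $T$. Both $u^2$ and $v^2$ are then comparable to $\rho/b$. From
(\ref{gam}), and from $|\Lambda|\le\arsinh(|u|/\sqrt\epsilon)$, we obtain
\begin{equation}
\frac{\Omega}{|uv|}=1+O(\rho^{-1}),\qquad \varphi=O(\rho^{-1}\ln\rho).
\end{equation}
By (\ref{phi}) and (\ref{con1}), each derivative in $\rho$ or $\tau$ brings one more
factor $\rho^{-1}$. So the metric approaches Minkowski space with no angular deficit, the
curvature decays, $\psi\to-1$ and $A\to0$. The reflection $X\to-X$ gives the same result at
the other end.

\paragraph{Geodesics and causality.}
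Put $\dd U=\sqrt{1+u^2}\,\dd u$ and $\dd V=\sqrt{1+v^2}\,\dd v$. These coordinates cover the
whole plane, and the first term of (\ref{dyn}) becomes $-\sigma\,\dd U\dd V$, where
$\sigma=16b^2e^\Gamma$ lies between two positive constants. For a geodesic of any causal
type, with constant momenta $p=(p_z,p_w)$ and $p_\theta$, define
\begin{equation}
\mathcal V=\frac{p_\theta^2}{b^2W^2}+p^TSp-\hat g(\dot x,\dot x).
\end{equation}
The normalization of the tangent vector reads $\sigma\dot U\dot V=\mathcal V$, and the
Euler-Lagrange equations become
\begin{equation}
(\sigma\dot V)^{\textstyle\cdot}=\mathcal V_U+\mathcal V\,\Gamma_U,\qquad
(\sigma\dot U)^{\textstyle\cdot}=\mathcal V_V+\mathcal V\,\Gamma_V .
\end{equation}
By (\ref{bd}) and (\ref{gam}), the right hand sides are bounded on the whole plane. Hence
$\dot U$ and $\dot V$ grow at most linearly in the affine parameter, while $\dot\theta$,
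$\dot z$ and $\dot w$ are bounded. All geodesics of $\hat g$ and of $g$ are complete.

On a causal curve of (\ref{dyn4}) we have $|\dd X/\dd T|\le1$. The argument of section
\ref{sta} then shows that the slices $T={\rm const}$ are Cauchy surfaces. The radial light
rays run from $X=\mp\infty$ to $X=\pm\infty$, and an observer can cross the throat and return
any number of times.

\emph{Consequently, for all $b>0$ and $0<\epsilon\le1/16$, the metric (\ref{dyn}) reduces to
a regular, globally hyperbolic, traversable wormhole which is radially asymptotically flat on
both sides.} Its throat contracts to the radius $b$ and then expands without limit. Within
this ansatz an unbounded throat cannot be avoided, since every solution of $W_{uv}=0$ on the
$(T,X)$ plane obeys $W(T,0)+W(-T,0)=W(0,T)+W(0,-T)$. Note also that a signal sent from the
exterior quadrant $v<0<u$ reaches the other side behind the outgoing wave front $u=0$. It
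does not enter the opposite exterior quadrant.

\section{Magnetic and Electric Flux}\label{flux}
For the stationary wormhole, let $n=1+\omega^2r^2$. An orthonormal coframe adapted to the
slices $t={\rm const}$ is
\begin{equation}
\vartheta^0=\frac{\dd t}{\sqrt n},\quad \vartheta^1=\dd r,\quad
\vartheta^2=\sqrt n\Big(b\,\dd\theta-\frac{\omega^2r^2}{n}\dd t\Big),\quad
\vartheta^3=\dd z+\ell\,\dd\theta+sr\,k .
\end{equation}
Since $k=(\vartheta^2-\vartheta^0)/\sqrt n$, the field $F=(q/\kappa)\,\dd r\wedge k$ consists
of a radial electric field and a magnetic field along $\partial_z$, with
\begin{equation}
|E_r|=|B_z|=\frac{|q|}{\kappa\sqrt{1+\omega^2r^2}} .
\end{equation}
These are the field directions found in \cite{HR2}. By section \ref{uni}, both fields are
present in every regular stationary wormhole. A cylinder $r={\rm const}$ has area
$2\pi b\sqrt n$ per unit length. The electric flux per unit length, and the magnetic flux
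between $r_1$ and $r_2>r_1$, are therefore
\begin{equation}
\frac{|\Phi_E|}{z}=\frac{2\pi b|q|}{\kappa},\qquad
|\Phi_B|=\frac{2\pi b|q|}{\kappa}\,(r_2-r_1).
\end{equation}
The electric flux does not depend on $r$, so the field lines pass through the throat with no
charge anywhere. The total magnetic flux diverges. It follows that the finite axial flux of
the solutions in \cite{HR1,HR2} cannot be achieved by any regular stationary wormhole.

For the asymptotically flat wormhole, $\kappa F=-\sec^2\!\varphi\;\dd\varphi\wedge\dd z$. The
electric field is axial, the magnetic field is azimuthal, and the radial electric flux
vanishes. By (\ref{bd}), the magnetic flux per unit length through the half plane $X>0$, at
fixed $T$ and $\theta$, is
\begin{equation}
\frac{|\Phi_B|}{z}=\frac{|\tan\varphi(T,T)|}{\kappa}
\le\frac1\kappa\tan\frac1{\sqrt{1+2T^2}} .
\end{equation}
It is finite at all times, and tends to zero in the far past and future.

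\section{Conclusions}\label{con}
The boosted solution of Hashemi and Riazi \cite{HR2} has a throat with a radial electric field
and an axial magnetic field, but it closes on a singularity. We have shown that the same theory
contains wormholes with the same field directions which open up at both ends, are geodesically
complete and are globally hyperbolic. They form the four parameter family (\ref{fam}), and there
are no other regular stationary cylindrical wormholes.

Two flat ends are impossible for stationary solutions, but they become possible once the throat
is allowed to move. The solution (\ref{dyn}) is smooth and complete, and it approaches Minkowski
space radially on both sides without any gluing.

Both constructions keep the timelike extra dimension of \cite{HR2}, so they do not avoid exotic
matter. For regular solutions this is unavoidable, as section \ref{uni} shows. Global
hyperbolicity refers to the four dimensional spacetime. We have not studied the stability of
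these solutions.

\end{document}
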